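\documentclass[11pt]{article}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pd}{\partial}
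\newcommand{\nb}{\nabla}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\td}{\tilde}
\newcommand{\It}{\int_0^t\!\!\int}

\begin{document}

\title{A short construction of discretely self-similar solutions\\ to coupled fluid systems with locally $L^2$ data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lai and Tsai recently constructed discretely self-similar solutions, for locally square integrable data, of the magnetohydrodynamics equations, the viscoelastic Navier--Stokes equations with damping, and the Oberbeck--Boussinesq system. We give a short self-contained proof of their three theorems, including the local energy inequalities, the a priori bounds, the pressure formula and the self-similar case. We freeze the drift and take it bounded by a multiple of $1/|x|$. Hardy's inequality then turns the linearized system into a coercive parabolic problem in unweighted $H^1(\R^3)$. One local energy estimate, Brouwer's theorem and one passage to the limit complete the construction. For the Oberbeck--Boussinesq system we also obtain the local energy inequality for the velocity alone.
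\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Our aim is a simple existence proof for scale invariant solutions of three systems in which the Navier--Stokes equations are coupled to a second field. Let $u$ denote the velocity together with that field, and let $\pi$ be the pressure. Each system is posed on $\QQ=\R^3\times(0,\infty)$ and is preserved by the dilations
\begin{equation}\label{scaling}
u(x,t)\mapsto \la u(\la x,\la^2t),\qquad \pi(x,t)\mapsto\la^2\pi(\la x,\la^2t).
\end{equation}
A solution fixed by \eqref{scaling} for a given $\la>1$ is \emph{discretely self-similar}, or $\la$-DSS. One fixed for all $\la>0$ is \emph{self-similar}. The same terms apply to the initial value $u_0$. We assume only $u_0\in L^2_\loc(\R^3)$, so the energy of $u_0$ in a unit ball may be unbounded as the ball moves to infinity.

Large self-similar solutions of the Navier--Stokes equations go back to Jia and \v{S}ver\'ak \cite{JS}. DSS solutions followed in \cite{Tsai14} and, for weak $L^3$ data, in \cite{BT17}. Self-similar data in $L^2_\loc$ were treated in \cite{LR}. For DSS data in $L^2_\loc$ there are three constructions, due to Chae and Wolf \cite{CW}, Bradshaw and Tsai \cite{BT19}, and Fern\'andez-Dalgo and Lemari\'e-Rieusset \cite{FL}. Fern\'andez-Dalgo and Jarr\'in \cite{FJ} carried the third over to magnetohydrodynamics. Lai and Tsai \cite{LT} extended the second to all three systems below.

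Theorems \ref{thm-MHD}--\ref{thm-OB} are Theorems 1.1--1.3 of \cite{LT}, except that the energy statement in Theorem \ref{thm-OB} is stronger. The main contribution here is the proof. It uses no earlier existence theorem for a nonlinear fluid system, only the classical results listed in Subsection \ref{S:notation}.

Three abbreviations shorten the statements. With $K_{ij}(x)=\pd_i\pd_j\frac1{4\pi|x|}$, we set, for a matrix field $H$ and a vector field $g$,
\begin{align}
\cR H(x,t)&=-\frac13\tr H(x,t)+\lim_{\delta\to0}\int_{|x-y|>\delta}K_{ij}(x-y)H_{ij}(y,t)\,dy,\label{R.def}\\
\cN g(x,t)&=-\int\nb_x\Big(\frac1{4\pi|x-y|}\Big)\cdot g(y,t)\,dy.\label{N.def}
\end{align}
For a function $h$ with initial value $h_0$, a time $t>0$ and $\phi\in C_c^\infty(\R^3\times[0,\infty))$, we set
\begin{equation}\label{D.def}
\begin{split}
D_{\phi,t}(h)={}&\int|h|^2\phi\,(x,t)\,dx+2\It|\nb h|^2\phi\,dx\,ds\\
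&-\int|h_0|^2\phi(x,0)\,dx-\It|h|^2(\pd_s\phi+\De\phi)\,dx\,ds.
\end{split}
\end{equation}
Every relation involving $D_{\phi,t}$ is asserted for \emph{all} $t>0$ and all such $\phi\ge0$.

\subsection{The MHD equations}

The velocity $v$ and the magnetic field $b$ of a viscous resistive conducting fluid obey the magnetohydrodynamics (MHD) equations
\begin{equation}\label{MHD}
\begin{split}
\pd_tv-\De v+v\cdot\nb v-b\cdot\nb b+\nb\pi&=0,\\
\pd_tb-\De b+v\cdot\nb b-b\cdot\nb v&=0,\qquad \div v=\div b=0.
\end{split}
\end{equation}

\begin{thm}\label{thm-MHD}
Let $\la>1$, and let $u_0=(v_0,b_0)\in L^2_\loc(\R^3)$ be $\la$-DSS with $\div v_0=\div b_0=0$. Put $\alpha_0=\norm{u_0}_{L^2(B_\la)}^2$. System \eqref{MHD} has a $\la$-DSS distributional solution $u=(v,b)$, $\pi$ on $\QQ$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item For every compact $E\subset\R^3$ and every $\tau>0$,
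\[
\norm{u}_{L^\infty(0,\tau;L^2(E))\cap L^2(0,\tau;H^1(E))}+\norm{\pi}_{L^{3/2}(E\times(0,\tau))}\le C(\tau,E,\la,\alpha_0).
\]
\item For every compact $E\subset\R^3$, $u(t)\to u_0$ in $L^2(E)$ as $t\to0^+$.
\item $\pi=\cR(v\otimes v-b\otimes b)$, the limit in \eqref{R.def} being taken in $L^{3/2}_\loc(\R^3\times[0,\infty))$.
\item The local energy inequality holds:
\[
D_{\phi,t}(u)\le\It\big[(|u|^2+2\pi)v-2(v\cdot b)b\big]\cdot\nb\phi\,dx\,ds.
\]
\end{enumerate}
When $u_0$ is self-similar, there is a self-similar solution with these properties.
\end{thm}

\noindent\textit{Comments on Theorem \ref{thm-MHD}.} Weak $L^3$ data were treated in \cite{Lai}. Suitable DSS solutions for all the data above were first obtained in \cite{FJ}, with bounds in weighted spaces. The formulation with (i) and (iii) is that of \cite{LT}.

\subsection{The viscoelastic equations with damping}

Here the second field is a $3\times3$ deformation tensor $\mathbf F$. In terms of its columns $b_1,b_2,b_3$ we have $\nb\cdot(\mathbf F\mathbf F^\top)=\sum_nb_n\cdot\nb b_n$, and $(\nb v)\mathbf F$ has columns $b_n\cdot\nb v$. The system is
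\begin{equation}\label{veNSD}
\begin{split}
\pd_tv-\De v+v\cdot\nb v-\textstyle\sum_{n=1}^3b_n\cdot\nb b_n+\nb\pi&=0,\\
\pd_tb_n-\De b_n+v\cdot\nb b_n-b_n\cdot\nb v&=0,\qquad \div v=\div b_n=0.
\end{split}
\end{equation}

\begin{thm}\label{thm-ve}
Theorem \ref{thm-MHD} holds for \eqref{veNSD}, with $u=(v,b_1,b_2,b_3)$, with $\sum_nb_n\otimes b_n$ in place of $b\otimes b$ in {\upshape(iii)}, and with $\sum_n(v\cdot b_n)b_n$ in place of $(v\cdot b)b$ in {\upshape(iv)}.
\end{thm}

\noindent\textit{Comments on Theorem \ref{thm-ve}.} Before \cite{LT}, existence was known for self-similar data that are H\"older continuous away from the origin \cite{LLW} and for weak $L^3$ data \cite{Lai}.

\subsection{The Oberbeck--Boussinesq system}

With temperature $\theta$, potential $G(x)=1/|x|$ and force $f$, the equations are
\begin{equation}\label{OB}
\begin{split}
\pd_tv-\De v+v\cdot\nb v+\nb\pi&=\theta\nb G+f,\\
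\pd_t\theta-\De\theta+v\cdot\nb\theta&=0,\qquad\div v=0.
\end{split}
\end{equation}
As in \cite{LT}, we suppose that
\begin{equation}\label{force}
\begin{gathered}
f=f_1+f_2,\qquad f_j(x,t)=\la^3f_j(\la x,\la^2t),\qquad\div f_2=0,\\
M_1=\norm{f_1}_{L^\infty(1,\la^2;L^{6/5,2}(\R^3))}<\infty,\qquad M_2=\norm{f_2}_{L^\infty(1,\la^2;L^2(\R^3))}<\infty.
\end{gathered}
\end{equation}

\begin{thm}\label{thm-OB}
Let $\la>1$, let $u_0=(v_0,\theta_0)\in L^2_\loc(\R^3)$ be $\la$-DSS with $\div v_0=0$, and let $f$ satisfy \eqref{force}. System \eqref{OB} has a $\la$-DSS distributional solution $u=(v,\theta)$, $\pi$ on $\QQ$ that satisfies {\upshape(i)} and {\upshape(ii)} of Theorem \ref{thm-MHD}, with a constant depending also on $M_1$ and $M_2$. Its pressure is
\[
\pi=\cR(v\otimes v)+\cN(\theta\nb G+f_1)\qquad\text{in }L^{3/2}_\loc(\R^3\times[0,\infty)),
\]
and
\begin{align}
D_{\phi,t}(\theta)&=\It\theta^2\,v\cdot\nb\phi\,dx\,ds,\label{LEE-theta}\\
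D_{\phi,t}(v)&\le\It\big[(|v|^2+2\pi)\,v\cdot\nb\phi+2(\theta\nb G+f)\cdot v\phi\big]\,dx\,ds.\label{LEI-v}
\end{align}
When $u_0$ is self-similar and the scaling relation in \eqref{force} holds for every $\la>0$, there is a self-similar solution with these properties.
\end{thm}

\noindent\textit{Comments on Theorem \ref{thm-OB}.}
\begin{enumerate}
\item Self-similar data that are bounded on the unit sphere were treated in \cite{BK}, and weak $L^3$ data in \cite{Tsai26}.
\item The two local energy inequalities of \cite{LT} are \eqref{LEE-theta} with $\le$, and the sum of \eqref{LEE-theta} and \eqref{LEI-v}. Whether \eqref{LEI-v} itself holds for the solutions built there is left open in Comment 4 after \cite[Theorem 1.3]{LT}.
\end{enumerate}

\subsection{Strategy of the proof}\label{S:strategy}

We treat the three systems at once. For $m\ge0$ and $\ka>0$, consider
\begin{equation}\label{system}
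\begin{split}
\pd_tv-\De v+v\cdot\nb v-\textstyle\sum_{n=1}^mb_n\cdot\nb b_n+\nb\pi&=\ka\theta\nb G+f,\\
\pd_tb_n-\De b_n+v\cdot\nb b_n-b_n\cdot\nb v&=0\qquad(1\le n\le m),\\
\pd_t\theta-\De\theta+v\cdot\nb\theta&=0,\qquad\div v=\div b_n=0.
\end{split}
\end{equation}
We write $z=(v,b_1,\dots,b_m)$ and $u=(z,\theta)$. The last equation is linear in $\theta$, so $\ka$ only fixes the unit of temperature and may be taken small.

\paragraph{Approximation of the drift.}
The data are never approximated. Instead we replace the transporting fields in \eqref{system} by a given divergence-free DSS field $\td z$ such that $|x||\td z|$ is bounded. The proof rests on two facts about this class.
\begin{itemize}
\item It is small enough to make the linear problem standard. Every DSS function $u$ of locally finite energy has $u/|x|$ in $L^2(\R^3\times(0,\tau))$. So $\td z\otimes u$ is square integrable on the whole space, and $u-e^{t\De}u_0$ solves a coercive problem in $H^1(\R^3)$. Its solution is unique, and hence DSS.
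\item It is large enough to be dense, in $L^3(B_1\times(0,T))$, among divergence-free DSS fields. Indeed, a cutoff at $|x|\sim\rho\sqrt t$ changes nothing in $B_1$ after time $\rho^{-2}$.
\end{itemize}

\paragraph{The fixed point.}
For small $T$, the local energy equality shows that $\td z\mapsto z$ sends the drifts in the unit ball of $L^3(B_1\times(0,T))$ into a compact subset of the ball of radius $1/2$. Brouwer's theorem gives approximate fixed points, and their limit is the solution.

\paragraph{Comparison of methods.}
The proof in \cite{LT} approximates the data by weak $L^3$ data. It then uses the solutions of \cite{Lai,Tsai26}, which come from Galerkin and mollification limits for time-periodic Leray systems, and it modifies those schemes to derive its estimates. An extension argument and, for self-similar data, a limit $\la\to1$ follow. None of these steps occurs here.

The closest proofs to ours are those of \cite{CW,FL,FJ}. From them we take the plan of freezing the drift, deducing the symmetry from linear uniqueness, and seeking a fixed point among DSS fields. In those papers the linear problem needs a theory of its own. In \cite{CW} it is solved by splitting the data into annular pieces and summing estimates made with local pressure projections. In \cite{FL,FJ} it is solved in spaces with Muckenhoupt weights, through a priori estimates and theorems on stability, existence and uniqueness; this theory also covers data without symmetry. Our choice of drifts replaces it by one application of Lions' theorem. Nor do we solve a regularized nonlinear system, or need a Gronwall or continuity argument.

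Several other ingredients are borrowed. Trading large distances for early times is the idea of \cite{CW}, and the weighted integrability in \eqref{global-Hardy} is a variant of an observation in \cite{CW,FL}. The splitting of the pressure in Lemma \ref{lem-pressure} follows \cite{BT19,LT}. The auxiliary magnetic pressure, which vanishes in the limit by antisymmetry, appears in \cite{FJ,LT}. Hardy's inequality is applied to the buoyancy in \cite{LT}, where a large weight on the temperature plays the role of our small $\ka$. Lemma \ref{lem-theta} is a local form of the renormalization argument of \cite{DL,LBL}; see also \cite{BCC}.

\subsection{Organization and notation}\label{S:notation}

Section \ref{sec:DSS} contains the scaling estimates and the density lemma, and Section \ref{sec:pressure} the pressure bounds. Section \ref{sec:linear} treats the linearized system. The theorems are proved in Section \ref{sec:construction}.

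We write $B_R=\{|x|<R\}$, $(a\otimes b)_{ij}=a_ib_j$ and $(\div H)_j=\pd_iH_{ij}$, summing over repeated $i,j$. The Helmholtz projection is $\PP$. A time $T\in(0,1]$ will be chosen in Proposition \ref{prop-bound}. We put
\[
Q_R=B_R\times(0,R^2T),\qquad
\norm{u}_{\cE(Q_R)}^2=\esssup_{0<t<R^2T}\int_{B_R}|u|^2\,dx+\iint_{Q_R}|\nb u|^2\,dx\,dt,
\]
and abbreviate $\norm{u}_\cE=\norm{u}_{\cE(Q_1)}$ and $\norm{u}_q=\norm{u}_{L^q(Q_1)}$. For functions on $\QQ$, the symbols $L^q_\loc$ and $\cE_\loc$ refer to all the cylinders $Q_R$, so they include integrability up to $t=0$. Constants $C$ depend only on $\la$ and $m$. In particular they are independent of $T$ and $\ka$.

Besides Sobolev's inequality and Brouwer's theorem, we use the following results.
\begin{enumerate}[(A)]
\item \emph{Hardy's inequality.} For $h\in H^1(\R^3)$, $\norm{h/|x|}_{L^2}\le2\norm{\nb h}_{L^2}$. With a cutoff this gives
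\begin{equation}\label{local-Hardy}
\int_{B_R}\frac{|h|^2}{|x|^2}\,dx\le C\int_{B_{2R}}\big(|\nb h|^2+R^{-2}|h|^2\big)\,dx.
\end{equation}
\item \emph{Calder\'on--Zygmund theorem} \cite[Chapters II--III]{Stein}. On $L^q(\R^3)$, $1<q<\infty$, the truncated operators in \eqref{R.def} are uniformly bounded and converge strongly, and $\cR=(-\De)^{-1}\div\div$.
\item \emph{O'Neil's inequalities} \cite{ON}. Since $|x|^{-1}\in L^{3,\infty}(\R^3)$ and $|x|^{-2}\in L^{3/2,\infty}(\R^3)$,
\[
\norm{h/|x|}_{L^{6/5,2}}\le C\norm{h}_{L^2},\qquad
\norm{\cN g}_{L^2}+\norm{g}_{\dot H^{-1}}\le C\norm{g}_{L^{6/5,2}}.
\]
For such $g$ the integral \eqref{N.def} converges absolutely a.e., and $\cN g=\De^{-1}\div g$.
\item \emph{Lions' theorem} \cite[Theorem 10.9]{Brezis}. Let $\cV\subset\cH\subset\cV'$ be a Hilbert triple. Let $a_t$ be uniformly bounded bilinear forms on $\cV$, measurable in $t$, with $a_t(\zeta,\zeta)\ge c\norm{\zeta}_\cV^2-c'\norm{\zeta}_\cH^2$ for some $c,c'>0$. For $\ell\in L^2(0,\tau;\cV')$, the problem $\pd_tw+a_t(w,\cdot)=\ell$, $w(0)=0$, has a unique solution in $L^2(0,\tau;\cV)\cap H^1(0,\tau;\cV')$. Every $w$ in this space lies in $C([0,\tau];\cH)$ and satisfies $\frac d{dt}\norm{w}_\cH^2=2\langle\pd_tw,w\rangle$ \cite[Chapter III, Lemma 1.2]{Temam}.
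\item \emph{Aubin--Lions--Simon lemma} \cite[Corollary 4]{Simon}. Let $Y=W^{-1,3/2}(B_R)$ and $r>1$. A family that is bounded in $\cE(Q_R)$, with time derivatives bounded in $L^r(0,R^2T;Y)$, is precompact in $L^2(Q_R)$ and in $C([0,R^2T];Y)$.
\end{enumerate}

\section{Discretely self-similar functions}\label{sec:DSS}

Fix $\la>1$. Throughout, $\Gamma$ is either the group $\{\la^k:k\in\ZZ\}$ or the group $(0,\infty)$. The first choice will give DSS solutions and the second self-similar ones.

\begin{defn}
A function $h$ on $\QQ$ has \emph{degree} $d$ if, for each $\mu\in\Gamma$, $h(x,t)=\mu^dh(\mu x,\mu^2t)$ almost everywhere. For functions on $\R^3$ the variable $t$ is omitted.
\end{defn}

\begin{lem}\label{lem-scaling}
Let $u_0$ and $u$ have degree $1$, let $H$ have degree $2$, and let $R\ge1$. Then
\begin{equation}\label{growth}
\begin{aligned}
\norm{u_0}_{L^2(B_R)}^2&\le\la R\,\norm{u_0}_{L^2(B_1)}^2,&\qquad
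\norm{u}_{\cE(Q_R)}^2&\le\la R\,\norm{u}_\cE^2,\\
\norm{u}_{L^3(Q_R)}^3&\le(\la R)^2\norm{u}_3^3,&
\norm{H}_{L^{3/2}(Q_R)}^{3/2}&\le(\la R)^2\norm{H}_{3/2}^{3/2}.
\end{aligned}
\end{equation}
Moreover,
\begin{gather}
\int_0^{R^2T}\!\!\int_{\R^3}\frac{|u|^2}{|x|^2}\,dx\,dt\le CR\,\norm{u}_\cE^2,\label{global-Hardy}\\
\norm{u}_3\le CT^{1/12}\norm{u}_\cE.\label{small}
\end{gather}
\end{lem}

\begin{proof}
Pick $\mu\in\Gamma$ with $R\le\mu\le\la R$. By a change of variables, the left sides of \eqref{growth} with $\mu$ in place of $R$ are $\mu,\mu,\mu^2,\mu^2$ times their values at $R=1$. This proves \eqref{growth}.

By \eqref{local-Hardy} and \eqref{growth}, the ball $B_R$ contributes at most $CR\norm{u}_\cE^2$ to \eqref{global-Hardy}. For $j\ge0$, the shell $2^jR\le|x|<2^{j+1}R$ contributes at most
\[
R^2T\,(2^jR)^{-2}\,\la2^{j+1}R\,\norm{u}_\cE^2\le C2^{-j}R\,\norm{u}_\cE^2.
\]
Summing gives \eqref{global-Hardy}. Finally, $\norm{u}_{L^3(B_1)}^4\le C\norm{u}_{L^2(B_1)}^2\norm{u}_{H^1(B_1)}^2$ at a.e.\ time, so $\norm{u}_{L^4(0,T;L^3(B_1))}\le C\norm{u}_\cE$. H\"older's inequality in time gives \eqref{small}.
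\end{proof}

\begin{lem}[Density]\label{lem-density}
Let $v\in L^3_\loc$ be a divergence-free field of degree $1$, and let $\ep>0$. There is a divergence-free field $\td v$ of degree $1$ with $|x||\td v|\in L^\infty(\QQ)$ and $\norm{v-\td v}_3<\ep$.
\end{lem}

\begin{proof}
We cut off Poincar\'e's vector potential. Let $\bar v(x,t)=\int_0^1\sigma v(\sigma x,t)\,d\sigma$. This field has degree $1$, and Minkowski's inequality gives
\begin{equation}\label{vbar}
\norm{\bar v(t)}_{L^3(B_R)}\le\norm{v(t)}_{L^3(B_R)}\qquad(R>0).
\end{equation}
If $v$ is smooth in $x$, then $\div\bar v=0$ and
\[
\curl(\bar v\times x)=2\bar v+x\cdot\nb\bar v=\int_0^1\pd_\sigma\big(\sigma^2v(\sigma x,t)\big)\,d\sigma=v.
\]
By \eqref{vbar} and mollification in $x$, the identity $\curl(\bar v\times x)=v$ holds in general.

Take $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. Set $\chi_\rho(x,t)=\chi(x/(\rho\sqrt t))$ and
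\[
v^\rho=\curl(\chi_\rho\,\bar v\times x)=\chi_\rho v+\nb\chi_\rho\times(\bar v\times x).
\]
Then $v^\rho$ is divergence free, has degree $1$, and equals $v$ where $|x|<\rho\sqrt t$. Since $|x||\nb\chi_\rho|\le C$, we have $|v^\rho|\le C(|v|+|\bar v|)$. By dominated convergence we can fix $\rho$ with $\norm{v-v^\rho}_3<\ep/2$.

Write $v^\rho(x,t)=t^{-1/2}V(y,s)$ with $y=x/\sqrt t$ and $s=\log t$. The profile $V\in L^3_\loc(\R^4)$ is divergence free in $y$, vanishes for $|y|>2\rho$, and is invariant under $s\mapsto s+2\log\mu$ for $\mu\in\Gamma$. Let $\td V$ be a mollification of $V$ in $(y,s)$, and put $\td v=t^{-1/2}\td V(y,s)$. Then $\td v$ is divergence free and has degree $1$. The function $|x||\td v|=|y||\td V|$ is bounded, because $\td V$ is continuous, periodic in $s$ and zero for large $|y|$. Finally,
\[
\norm{v^\rho-\td v}_3^3\le\int_{-\infty}^0e^s\!\int|V-\td V|^3\,dy\,ds\le C\int_0^{2\log\la}\!\!\int|V-\td V|^3\,dy\,ds,
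\]
which tends to $0$ with the mollification parameter.
\end{proof}

\section{The pressure formula for DSS functions}\label{sec:pressure}

\begin{lem}\label{lem-pressure}
Let $H\in L^{3/2}_\loc$ have degree $2$. Then the limit in \eqref{R.def} exists in $L^{3/2}_\loc$, the function $\cR H$ has degree $2$, and
\[
\norm{\cR H}_{L^{3/2}(Q_R)}\le CR^{4/3}\norm{H}_{3/2}\qquad(R\ge1).
\]
If $H$ is antisymmetric, then $\cR H=0$.
\end{lem}

\begin{proof}
Split $H$ at $|y|=2R$. For the inner part, the convergence in $L^{3/2}(Q_R)$ and the bound follow from (B) and \eqref{growth}. For $x\in B_R$ and $\delta<R$, the integral of the outer part does not depend on $\delta$. By H\"older's inequality it is at most
\[
C\int_{|y|\ge2R}\frac{|H(y,t)|}{|y|^3}\,dy\le C\sum_{j\ge2}(2^jR)^{-2}\norm{H(t)}_{L^{3/2}(B_{2^jR})}.
\]
By \eqref{growth}, the norm of the right side in $L^{3/2}(Q_R)$ is at most
\[
CR^2\sum_{j\ge2}(2^jR)^{-2+4/3}\norm{H}_{3/2}\le CR^{4/3}\norm{H}_{3/2}.
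\]
Since $K$ is homogeneous, a dilation only changes $\delta$ in \eqref{R.def}, so $\cR H$ has degree $2$. The last claim holds because $K_{ij}=K_{ji}$.
\end{proof}

The other part of the pressure needs no splitting. From now on $f$ satisfies \eqref{force}, with $f_1$ and $f_2$ of degree $3$. The quantities $t^{1/4}\norm{f_1(t)}_{L^{6/5,2}}$ and $t^{3/4}\norm{f_2(t)}_{L^2}$ are unchanged under $t\mapsto\la^2t$. Hence, for a.e.\ $t>0$,
\begin{equation}\label{f.est}
\norm{f_1(t)}_{L^{6/5,2}}\le CM_1t^{-1/4},\qquad\norm{f_2(t)}_{L^2}\le CM_2t^{-3/4}.
\end{equation}
Let $\theta\in\cE_\loc$ have degree $1$, and put $g=\ka\theta\nb G+f_1$. Since $|\theta\nb G|=|x|^{-1}\cdot|\theta|/|x|$, we obtain from (C), \eqref{global-Hardy} and \eqref{f.est} that
\begin{equation}\label{g.est}
\norm{g}_{L^2(0,R^2T;\dot H^{-1})}+\norm{\cN g}_{L^2(\R^3\times(0,R^2T))}\le CR^{1/2}\big(\ka\norm{\theta}_\cE+M_1\big)\qquad(R\ge1).
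\end{equation}
Here $g$ has degree $3$, and so $\cN g$ has degree $2$.

\section{DSS solutions of the linearized system}\label{sec:linear}

Fix data $u_0=(z_0,\theta_0)\in L^2_\loc(\R^3)$ of degree $1$, the $m+1$ vector fields in $z_0$ being divergence free. Put
\[
N=\norm{u_0}_{L^2(B_1)}+M_1+M_2.
\]
Let $X$ be the space of $(m+1)$-tuples of divergence-free fields of degree $1$ in $L^3_\loc$, with the norm $\norm{\cdot}_3$. By \eqref{growth}, it is a Banach space, and convergence in $X$ is the same as convergence in $L^3_\loc$. By Lemma \ref{lem-density}, the subspace
\[
X_0=\big\{\td z\in X:\ [\td z]:=\norm{\,|x|\td z\,}_{L^\infty(\QQ)}<\infty\big\}
\]
is dense in $X$. For a drift $\td z=(\td v,\td b_1,\dots,\td b_m)\in X_0$, we linearize \eqref{system} as
\begin{equation}\label{linear}
\begin{split}
\pd_tv-\De v+\div H_0+\nb\pi_0&=g+f_2,\\
\pd_tb_n-\De b_n+\div H_n+\nb\pi_n&=0\qquad(1\le n\le m),\\
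\pd_t\theta-\De\theta+\div(\td v\theta)&=0,\qquad\div v=\div b_n=0,
\end{split}
\end{equation}
where $g=\ka\theta\nb G+f_1$ and
\begin{equation}\label{H.def}
\begin{aligned}
H_0&=\td v\otimes v-\textstyle\sum_{n=1}^m\td b_n\otimes b_n,&\qquad\pi_0&=\cR H_0+\cN g,\\
H_n&=\td v\otimes b_n-\td b_n\otimes v,&\pi_n&=\cR H_n.
\end{aligned}
\end{equation}

\begin{prop}[Existence]\label{prop-linear}
Let $0<\ka\le1/4$. To each $\td z\in X_0$ one can assign a solution $u=(z,\theta)\in\cE_\loc\cap C([0,\infty);L^2_\loc(\R^3))$ of \eqref{linear}--\eqref{H.def}, of degree $1$, such that $u(0)=u_0$ and
\begin{align}
D_{\phi,t}(\theta)&=\It\theta^2\,\td v\cdot\nb\phi\,dx\,ds,\label{lin-theta}\\
D_{\phi,t}(z)&=\It\Big[|z|^2\td v+2\pi_0v+2\sum_{n=1}^m\big(\pi_nb_n-(v\cdot b_n)\td b_n\big)\Big]\cdot\nb\phi\,dx\,ds\notag\\
&\quad+2\It(g+f_2)\cdot v\phi\,dx\,ds.\label{lin-z}
\end{align}
The map $S:\td z\mapsto z$ is continuous from $(X_0,[\,\cdot\,])$ to $X$. If $\theta_0=0$, then $\theta=0$.
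\end{prop}

\begin{proof}
\emph{The heat flow.} Let
\[
U(t)=e^{t\De}u_0+\Big(\int_0^te^{(t-s)\De}f_2(s)\,ds,\,0,\dots,0\Big).
\]
This is well defined by \eqref{growth} and \eqref{f.est}. It has degree $1$, and its vector components are divergence free. It lies in $\cE_\loc\cap C([0,\infty);L^2_\loc)$ for the following reason. The heat flow of $u_01_{B_{2R}}$ has finite energy, and that of the rest of $u_0$ is smooth on $\overline{B_R}\times[0,\infty)$. The integral has finite energy since $f_2\in L^1(0,\tau;L^2)$ for all $\tau$. By \eqref{global-Hardy}, $U/|x|\in L^2(\R^3\times(0,\tau))$ for all $\tau$.

\emph{The remainder.} Let $\cV$ consist of all $\zeta=(\zeta_0,\dots,\zeta_m,\eta)\in H^1(\R^3)$ in which the $\zeta_n$ are divergence-free fields and $\eta$ is a scalar. Let $\cH$ be its closure in $L^2$. With $H_n$ formed from $\td z(t)$ and $u$ as in \eqref{H.def}, define
\[
A_t(u,\zeta)=\int\Big(\sum_{n=0}^m(H_n)_{ij}\,\pd_i(\zeta_n)_j+\theta\,\td v\cdot\nb\eta+\ka\theta\,\nb G\cdot\zeta_0\Big)dx.
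\]
Since $|\td z|\le[\td z]/|x|$, Hardy's inequality gives
\begin{equation}\label{A.bound}
|A_t(u,\zeta)|\le C([\td z]+\ka)\,\norm{u/|x|}_{L^2}\norm{\nb\zeta}_{L^2}.
\end{equation}
In particular, the forms $A_t$ are uniformly bounded on $\cV$.

If $a$ is a divergence-free field with $|x||a|$ bounded, then
\begin{equation}\label{cancel}
\int a\cdot\nb(h_1h_2)\,dx=0\qquad\text{for all }h_1,h_2\in H^1(\R^3).
\end{equation}
Indeed, this is true for test functions, and the integral is continuous on $H^1\times H^1$ by Hardy's inequality. The drift terms in $A_t(\zeta,\zeta)$ add up to
\[
\frac12\int\td v\cdot\nb|\zeta|^2\,dx-\sum_{n=1}^m\int\td b_n\cdot\nb(\zeta_0\cdot\zeta_n)\,dx,
\]
which vanishes by \eqref{cancel}. Therefore
\begin{equation}\label{A.coercive}
|A_t(\zeta,\zeta)|\le4\ka\norm{\nb\eta}_{L^2}\norm{\nb\zeta_0}_{L^2}\le\tfrac12\norm{\nb\zeta}_{L^2}^2.
\end{equation}
By (D), on every interval $(0,\tau)$ there is a unique $w$ with $w(0)=0$ and
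\begin{equation}\label{w.eq}
\langle\pd_tw,\zeta\rangle+\int\nb w:\nb\zeta\,dx-A_t(w,\zeta)=A_t(U,\zeta)+\int f_1\cdot\zeta_0\,dx\qquad(\zeta\in\cV).
\end{equation}
The right side belongs to $L^2(0,\tau;\cV')$ by \eqref{A.bound}, \eqref{f.est} and (C). For $\mu\in\Gamma$, the function $\mu w(\mu x,\mu^2t)$ solves the same problem, so $w$ has degree $1$. We set $u=U+w$.

\emph{Pressures and energy equalities.} By \eqref{global-Hardy}, the $H_n$ and $\td v\theta$ lie in $L^2(\R^3\times(0,\tau))$. So (B) and (C) give
\[
\PP\div H_n=\div H_n+\nb\cR H_n,\qquad\PP g=g-\nb\cN g.
\]
Taking for $\zeta_n$ in \eqref{w.eq} the Helmholtz projections of arbitrary test fields, we obtain \eqref{linear}--\eqref{H.def}, with all $\pi_n$ in $L^2(\R^3\times(0,\tau))$. For $0<t_0<t$, every term of \eqref{linear} lies in $L^2(t_0,t;H^{-1}(B_R))$. We may thus test the equations with $2u\phi$ on $(t_0,t)$. Using \eqref{cancel} and letting $t_0\to0$, we get \eqref{lin-theta} and \eqref{lin-z}.

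\emph{The last two claims.} Let $u'$ and $A_t'$ belong to a second drift $\td z'$. Subtract the two equations \eqref{w.eq} and test with $d=u-u'=w-w'$. By \eqref{A.coercive},
\[
\frac d{dt}\norm{d}_{L^2}^2+\norm{\nb d}_{L^2}^2\le2(A_t-A_t')(u',d)\le C[\td z-\td z']\,\norm{u'/|x|}_{L^2}\norm{\nb d}_{L^2}.
\]
With \eqref{global-Hardy} this gives $\norm{d}_\cE\le C[\td z-\td z']\norm{u'}_\cE$, so $S$ is continuous by \eqref{small}. If $\theta_0=0$, then $\theta$ is the last component of $w$, and the choice $\zeta=(0,\dots,0,\theta)$ in \eqref{w.eq} shows that $\theta=0$.
\end{proof}

The next estimate does not involve $[\td z]$. Let $\cB=\{\td z\in X_0:\norm{\td z}_3\le1\}$.

\begin{prop}[A priori bound and compactness]\label{prop-bound}
There are $\ka=\ka(\la,m)\in(0,1/4]$ and $T=T(\la,m,N)\in(0,1]$ such that, for every $\td z\in\cB$, the solution in Proposition \ref{prop-linear} satisfies
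\begin{equation}\label{apriori}
\norm{u}_\cE\le CN,\qquad\norm{u}_3\le\tfrac12.
\end{equation}
Every sequence of these solutions has a subsequence $u^k$ such that, for all $R\ge1$ and $t\ge0$,
\begin{equation}\label{conv}
u^k\to u\ \text{ in }L^3(Q_R),\qquad\nb u^k\rightharpoonup\nb u\ \text{ in }L^2(Q_R),\qquad u^k(t)\rightharpoonup u(t)\ \text{ in }L^2(B_R).
\end{equation}
The limit $u$ is weakly continuous from $[0,\infty)$ to each $L^2(B_R)$.
\end{prop}

\begin{proof}
Write $e=\norm{u}_\cE$, which is finite. Add \eqref{lin-theta} and \eqref{lin-z} for $t\le T$. Take $\phi$ equal, for times up to $1$, to a fixed nonnegative function in $C_c^\infty(B_2)$ with value $1$ on $B_1$. We estimate the terms, using \eqref{growth} to return from $Q_2$ to $Q_1$.
\begin{itemize}
\item The initial term is at most $CN^2$.
\item The term with $|u|^2\De\phi$, the cubic terms and the terms with $\cR H_n$ are at most $C(1+\norm{\td z}_3)\norm{u}_3^2$, by H\"older's inequality and Lemma \ref{lem-pressure}. By \eqref{small}, this is at most $CT^{1/6}e^2$.
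\item The terms with $\cN g$ and $g$ are at most $C(\ka e+M_1)e$, by \eqref{g.est}.
\item The term with $f_2$ is at most $CM_2e$, by \eqref{f.est}.
\end{itemize}
Taking the supremum over $t\le T$, we find a constant $C_*=C_*(\la,m)\ge1$ with
\[
e^2\le C_*(N^2+Ne)+C_*(\ka+T^{1/6})\,e^2.
\]
Choose $\ka=1/(4C_*)$ and $T\le\ka^6$. Then $e\le CN$, and \eqref{small} gives $\norm{u}_3\le CT^{1/12}N$. Decreasing $T$, we obtain \eqref{apriori}.

Now fix $R\ge1$. By \eqref{growth}, the solutions are bounded in $\cE(Q_R)$, and hence in $L^{10/3}(Q_R)$. By Lemma \ref{lem-pressure} and \eqref{g.est}, the functions $H_n$, $\td v\theta$ and $\pi_n$ are bounded in $L^{3/2}(Q_R)$, and $g$ is bounded in $L^2(0,R^2T;\dot H^{-1})$. Also $f_2\in L^{5/4}(0,R^2T;L^2)$ by \eqref{f.est}. So \eqref{linear} bounds $\pd_tu$ in $L^{5/4}(0,R^2T;W^{-1,3/2}(B_R))$, and (E) applies.

Convergence in $L^2(Q_R)$ improves to convergence in $L^3(Q_R)$ by interpolation. Convergence in $C([0,R^2T];W^{-1,3/2}(B_R))$, together with the uniform $L^2(B_R)$ bound, gives the weak convergence at every time and the weak continuity. A diagonal argument in $R$ completes the proof.
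\end{proof}

\section{DSS solutions of the nonlinear systems}\label{sec:construction}

\subsection{The energy equality for the temperature}

The buoyancy term $\theta\nb G\cdot v$ is a product of two factors that the energy bounds control only weakly. The following lemma will make one of them converge strongly. It is needed only when $\theta_0\neq0$.

\begin{lem}\label{lem-theta}
Let $v,\theta\in\cE_\loc$ satisfy $\div v=0$ and $\pd_t\theta-\De\theta+v\cdot\nb\theta=0$ in $\QQ$. Suppose that $\theta$ is weakly continuous from $[0,\infty)$ to each $L^2(B_R)$, with $\theta(0)=\theta_0$. Then \eqref{LEE-theta} holds.
\end{lem}

\begin{proof}
Let the subscript $\delta$ denote mollification in $x$. Then $\theta_\delta$ is absolutely continuous in time, and $\pd_t\theta_\delta-\De\theta_\delta=-(v\cdot\nb\theta)_\delta$. Multiply by $\beta'(\theta_\delta)\phi$, where $\beta\in C^2(\R)$ has $\beta'$ and $\beta''$ bounded, and integrate. As $\delta\to0$, we have $\theta_\delta\to\theta$ a.e., $\nb\theta_\delta\to\nb\theta$ in $L^2_\loc$, and $(v\cdot\nb\theta)_\delta\to v\cdot\nb\theta$ in $L^1_\loc$. Also $\theta_\delta(s)\to\theta(s)$ in $L^2_\loc(\R^3)$ for each $s\ge0$. Since $\beta'(\theta)\,v\cdot\nb\theta=\div(\beta(\theta)v)$, the limit is
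\[
\int\beta(\theta)\phi\,dx\,\Big|_{s=0}^{s=t}+\It\beta''(\theta)|\nb\theta|^2\phi\,dx\,ds=\It\beta(\theta)\big(\pd_s\phi+\De\phi+v\cdot\nb\phi\big)\,dx\,ds.
\]
Take $\beta_j(r)=2j(\sqrt{j^2+r^2}-j)$. Then $0\le\beta_j\le r^2$ and $0\le\beta_j''\le2$, while $\beta_j\to r^2$ and $\beta_j''\to2$ as $j\to\infty$. Since $v,\theta\in L^3_\loc$, dominated convergence gives \eqref{LEE-theta}.
\end{proof}

\subsection{Construction of DSS and self-similar solutions}

\begin{proof}[Proof of Theorems \ref{thm-MHD}--\ref{thm-OB}]
We first solve \eqref{system} for the data of Section \ref{sec:linear}, with $\ka$ and $T$ as in Proposition \ref{prop-bound}.

\medskip\noindent\emph{Step 1. Approximate fixed points.}
By Proposition \ref{prop-bound}, the set $S(\cB)$ is precompact in $X$ and lies in the ball of radius $1/2$. Let $0<\ep<1/2$. Since $X_0$ is dense, $S(\cB)$ is covered by finitely many open balls of radius $\ep$ with centers $a_1,\dots,a_J\in\cB$. Schauder's projection
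\[
P(z)=\frac{\sum_j\psi_j(z)\,a_j}{\sum_j\psi_j(z)},\qquad\psi_j(z)=\max\{0,\ep-\norm{z-a_j}_3\},
\]
is continuous on $S(\cB)$ and satisfies $\norm{P(z)-z}_3\le\ep$ there. The map $P\circ S$ sends the convex hull of $a_1,\dots,a_J$, which is contained in $\cB$, into itself. It is continuous, because the norms $[\,\cdot\,]$ and $\norm{\cdot}_3$ are equivalent on the span of the $a_j$. By Brouwer's theorem it has a fixed point $\td z\in\cB$, and then $\norm{\td z-S\td z}_3\le\ep$.

\medskip\noindent\emph{Step 2. The equations and the pressure.}
Letting $\ep\to0$, we obtain drifts $\td z^k\in\cB$ and solutions $u^k=(z^k,\theta^k)$ with $\norm{\td z^k-z^k}_3\to0$. We may assume that \eqref{conv} holds with a limit $u=(z,\theta)$. This limit has degree $1$ and satisfies \eqref{apriori} and $u(0)=u_0$. Also $\td z^k\to z$ in $L^3_\loc$. Therefore, in $L^{3/2}_\loc$,
\[
H_0^k\to H:=v\otimes v-\sum_{n=1}^mb_n\otimes b_n,\qquad H_n^k\to v\otimes b_n-b_n\otimes v\quad(n\ge1).
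\]
The last tensors are antisymmetric. So Lemma \ref{lem-pressure} gives $\cR H_0^k\to\cR H$ and $\pi_n^k\to0$ for $n\ge1$, in $L^{3/2}_\loc$.

By \eqref{global-Hardy}, $u^k/|x|\rightharpoonup u/|x|$ in $L^2(\R^3\times(0,\tau))$ for every $\tau$. Put $g=\ka\theta\nb G+f_1$. By (C), $g^k\rightharpoonup g$ in $L^2(0,\tau;\dot H^{-1})$ and $\cN g^k\rightharpoonup\cN g$ in $L^2(\R^3\times(0,\tau))$. Passing to the limit in \eqref{linear}, we see that $u$ solves \eqref{system} in the sense of distributions, with
\begin{equation}\label{pi.final}
\pi=\cR\Big(v\otimes v-\sum_{n=1}^mb_n\otimes b_n\Big)+\cN(\ka\theta\nb G+f_1).
\end{equation}
This pressure has degree $2$. By \eqref{apriori}, \eqref{small}, Lemma \ref{lem-pressure} and \eqref{g.est}, we have $\norm{u}_\cE+\norm{\pi}_{3/2}\le CN$. For compact $E$, the set $E\times(0,\tau)$ lies in some $Q_R$ with $R$ depending only on $E$, $\tau$ and $T$. So \eqref{growth} gives the bound (i), with a constant $C(\tau,E,\la,m,N)$.

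\medskip\noindent\emph{Step 3. The local energy inequality.}
By Lemma \ref{lem-theta}, $\theta$ satisfies \eqref{LEE-theta}. The right side of \eqref{lin-theta} for $\theta^k$ converges to the right side of \eqref{LEE-theta}. Hence $D_{\phi,t}(\theta^k)\to D_{\phi,t}(\theta)$. In \eqref{D.def}, the last two terms converge and the first two are weakly lower semicontinuous. So each of the first two converges. Thus $\nb\theta^k\to\nb\theta$ strongly in $L^2_\loc$, and \eqref{local-Hardy} gives $\theta^k/|x|\to\theta/|x|$ strongly in $L^2_\loc$. Since $v^k/|x|$ converges weakly in $L^2$,
\[
\It\theta^k\nb G\cdot v^k\phi\,dx\,ds=-\It\frac{\theta^k}{|x|}\,\frac{v^k}{|x|}\cdot\frac x{|x|}\,\phi\,dx\,ds\ \longrightarrow\ \It\theta\nb G\cdot v\phi\,dx\,ds.
\]

The other terms on the right of \eqref{lin-z} converge as well. For the terms with $\nb\phi$, this follows from Step 2 and the strong $L^3_\loc$ convergence of $z^k$ and $\td z^k$. For $f_1$ and $f_2$ it follows from \eqref{f.est}, because $v^k\phi\to v\phi$ weakly in $L^2(0,t;H^1)$ and weakly-$*$ in $L^\infty(0,t;L^2)$. By \eqref{conv}, $D_{\phi,t}(z)\le\liminf_kD_{\phi,t}(z^k)$ for every $t$. We conclude that
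\begin{equation}\label{LEI.final}
\begin{split}
D_{\phi,t}(z)\le{}&\It\Big[(|z|^2+2\pi)v-2\sum_{n=1}^m(v\cdot b_n)b_n\Big]\cdot\nb\phi\,dx\,ds\\
&+2\It(\ka\theta\nb G+f)\cdot v\phi\,dx\,ds.
\end{split}
\end{equation}

\medskip\noindent\emph{Step 4. The initial data.}
Add \eqref{LEE-theta} and \eqref{LEI.final}, with $\phi$ independent of time near $t=0$. All the space-time integrands are integrable up to $t=0$, so
\[
\limsup_{t\to0^+}\int|u(t)|^2\phi\,dx\le\int|u_0|^2\phi\,dx.
\]
Since $u(t)\rightharpoonup u_0$ in each $L^2(B_R)$, it follows that $\int|u(t)-u_0|^2\phi\,dx\to0$. This is (ii).

\medskip\noindent\emph{Step 5. The three systems.}
Let $\Gamma=\{\la^k:k\in\ZZ\}$. If $\theta_0=0$ and $f=0$, then every $\theta^k$ vanishes by Proposition \ref{prop-linear}, and so does $\theta$. The choices $m=1$ and $m=3$ then give Theorems \ref{thm-MHD} and \ref{thm-ve}, with (iii) and (iv) supplied by \eqref{pi.final} and \eqref{LEI.final}.

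For Theorem \ref{thm-OB}, take $m=0$ and solve \eqref{system} with the data $(v_0,\theta_0/\ka)$. This is legitimate because $\ka$ does not depend on the data. Then $(v,\ka\theta)$ and $\pi$ solve \eqref{OB} and have all the stated properties. Since $N\le\ka^{-1}\alpha_0^{1/2}+M_1+M_2$, and $N$ may be replaced by any upper bound for it, the constant in (i) has the required dependence in all three cases.

If the data and the force are self-similar, the same proof with $\Gamma=(0,\infty)$ produces a self-similar solution.
\end{proof}

\end{document}
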